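\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Poisson-Tweedie Asymptotics:\\ Domains of Attraction and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the Poisson-Tweedie convergence theorem of Jørgensen and Kokonendji for count distributions. Whenever the normed laws exist, they have a non-Poisson limit if and only if the dispersion function is regularly varying and the norming matches it. We list all the limits, and find that a power $p<1$ occurs only for $p=(n-2)/(n-1)$, contrary to an earlier claim. A remainder of order $\epsilon$ in the dispersion function gives a total variation error of at most $\epsilon^{\kappa+o(1)}$, where $\kappa=(2/\pi)\arccos q$ and $1/q$ is the radius of convergence of the limiting generating function. This exponent is optimal for every Poisson-Tweedie mixture with $p>1$. For large means and $1\le p<3/2$, the assumption of infinite divisibility is replaced by a necessary and sufficient condition on the zeros of the generating function, and the threshold $3/2$ is exact.
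\end{abstract}

\section{Introduction}

A limit theorem is one of the few general reasons for preferring one family of count distributions to another. For continuous data, Jørgensen \emph{et al.} (1994) gave such a reason for the models of Tweedie (1984). Jørgensen and Kokonendji (2016), henceforth JK, found the discrete counterpart by combining convolution with factorial tilting and dilation, the last of which extends the thinning used by Steutel and van Harn (1979). Their main result (Theorem 4.2 of the arXiv version) says that if the unit dispersion function of a factorial dispersion model $\FD(\mu,\gamma)$ satisfies $v(\mu)\sim c_0\mu^p$ at zero or at infinity, then
\begin{equation}\label{JK}
c^{-1}\cdot\FD(c\mu,c^{2-p}\gamma)\overset{D}{\longrightarrow}\PT_p(\mu,c_0\gamma)
\quad\text{as }c\downarrow0\text{ or }c\to\infty,
\end{equation}
where $\PT_p$ has a power dispersion function. They assume infinite dilatability when $c\downarrow0$, and infinite divisibility when $c^{2-p}\to\infty$.

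Several questions remain. The first is which limits can occur, and which models they attract. The second is how fast the convergence is. The third is how much of the two side conditions is needed.

The closest earlier work concerns exponential dispersion models. Mora (1990) showed that convergence of variance functions implies weak convergence. Jørgensen and Martínez (1997) and Jørgensen \emph{et al.} (2009) studied regularly varying variance functions and the domains of attraction of Tweedie laws. Since the dispersion function of a Poisson mixture is the variance function of the mixing family, that theory bears directly on Poisson mixtures, and the use of regular variation below follows it. Grabchak (2018) obtained discrete tempered stable laws, including Poisson-Tweedie laws, as limits of thinned sums. Aldridge (2025) and Townes (2025) classified the laws that are stable under thinning and Poisson translation. We know of no earlier optimal rate for (\ref{JK}), nor of an exact replacement for infinite divisibility.

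Our results rest on complex analysis. The dispersion function describes the generating function on the real axis, whereas the probabilities depend on its values on a circle. The cost of passing from one to the other is a harmonic measure, which gives the exponent $(2/\pi)\arccos q$. Interpolation of this kind has been applied to other problems about generating functions by Polyanskiy \emph{et al.} (2017) and Michelen and Sahasrabudhe (2019). The positivity of the normed laws is established by the saddle-point method of Hayman (1956), applied uniformly along the family.

Section \ref{s2} fixes the notation, and Section \ref{s3} lists the count laws with power dispersion functions. Section \ref{s4} contains the convergence theorem, the rate, and the proof that the rate is optimal. Section \ref{s5} treats the side conditions, with two longer proofs deferred to Appendices A and B. Section \ref{s6} records what remains open.

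\section{Factorial dispersion models}\label{s2}

We first express the operations of JK in terms of the probability generating function (PGF). A \emph{count law} is a distribution on $\{0,1,\ldots\}$. The letter $A$ denotes positive constants that may change from line to line, and $f\asymp g$ means $A^{-1}g\le f\le Ag$.

\subsection{Tilting, convolution and dilation}

Let $X$ be a count variable, not identically zero, whose PGF $G$ has radius of convergence $R\in[1,\infty]$. Put $K=\log G$, so that $K(1+t)$ is the factorial cumulant generating function (FCGF). We continue $K$ analytically from $(0,R)$ to the largest possible interval $I$ with right endpoint $R$. Negative arguments are needed if the mean of a Poisson mixture is to approach zero.

Tilting to $x\in I$, taking the convolution power $\lambda>0$ and dilating by $b>0$ gives the function
\begin{equation}\label{ops}
t\longmapsto\lambda[K(x+bt)-K(x)].
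\end{equation}
We say that the corresponding law \emph{exists} if (\ref{ops}) agrees with the FCGF of a count law on some interval $(-\epsilon,0]$. We call $(\lambda,y)$ \emph{admissible} if $y<R$, $(y,R)\subseteq I$, and $e^{\lambda K}$ is given on $(y,R)$ by a power series in $z-y$ with non-negative coefficients. Let $D(y)=\{z:|z-y|<R-y\}$, which is $\mathbb C$ when $R=\infty$.

\begin{lemma}\label{adm}
\begin{enumerate}
\item[(a)] The law (\ref{ops}) exists if and only if $(\lambda,x-b)$ is admissible. Its FCGF is then finite and equal to (\ref{ops}) for $-1<t<(R-x)/b$.
\item[(b)] If $(\lambda,y)$ is admissible, so is $(k\lambda,y')$ for $k\in\mathbb N$ and $y\le y'<R$. In particular, $(k,y)$ is admissible for $0\le y<R$.
\item[(c)] If $(\lambda,y)$ is admissible and $y\ge0$, every zero of $G$ in $D(y)$ has multiplicity in $\lambda^{-1}\mathbb N$.
\end{enumerate}
\end{lemma}

\begin{proof}
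Suppose the law exists, with PGF $F$. Since $F$ is positive and analytic on $(0,1)$, the function $K$ continues to $(x-b,x]$. By Pringsheim's theorem, a power series with non-negative coefficients is singular at its radius of convergence, so the radius of $F$ is at least $1+(R-x)/b$. The substitution $z=x+b(s-1)$ now gives both directions of (a). Part (b) follows by multiplying and re-expanding power series. For (c), the sum $H$ of the series satisfies $H'/H=\lambda G'/G$ in $D(y)$, and we compare residues.
\end{proof}

\subsection{Dispersion functions and normed laws}

Fix an open interval $I_0\subseteq I$ on which $K'>0$ and $K''\ne0$. The \emph{unit dispersion function} is $v=K''\circ(K')^{-1}$ on $\Psi_0=K'(I_0)$. Let $\partial\in\{0,\infty\}$ be an endpoint of $\Psi_0$.

For $\mu>0$ and an arbitrary positive function $\gamma_c$, the \emph{normed law} $Y_c=c^{-1}\cdot\FD(c\mu,\gamma_c)$ is the case
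\[
K'(x_c)=c\mu,\quad x_c\in I_0,\qquad\lambda_c=1/\gamma_c,\qquad b_c=\gamma_c/c
\]
of (\ref{ops}). We write $L_c$ for this function, $F_c(s)=\exp L_c(s-1)$ and $y_c=x_c-b_c$. Thus $Y_c$ exists exactly when $(\lambda_c,y_c)$ is admissible, and then it has mean $\mu$. As long as $x_c+b_ct\in I_0$,
\begin{equation}\label{vc}
\ddot L_c(t)=v_c(\dot L_c(t)),\qquad\text{where }v_c(m)=\gamma_cc^{-2}v(cm).
\end{equation}

We use three facts from Bingham \emph{et al.} (1987, Theorems 1.4.1, 1.5.2 and 1.5.6). If $v(cm)/v(c)$ has a positive finite limit as $c\to\partial$ for all $m$ in an interval, then $|v|$ is regularly varying at $\partial$, that is, the limit is $m^p$ for some $p$ and all $m>0$. This convergence is locally uniform. Finally, when $\partial=\infty$ and $\epsilon>0$, Potter's bounds
\begin{equation}\label{potter}
\tfrac12u^{p-\epsilon}\le v(mu)/v(m)\le2u^{p+\epsilon}\qquad(u\ge1)
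\end{equation}
hold for all large $m$.

\section{Power dispersion functions}\label{s3}

We now determine the candidates for the limit. For $p\in\mathbb R$, $\mu>0$ and $\gamma\ne0$, put $\beta=\gamma\mu^{p-1}$. The solution of $\ddot L=\gamma\dot L^p$ with $L(0)=0$ and $\dot L(0)=\mu$ is given by
\begin{equation}\label{L}
\dot L(t)=\mu\,[1-(p-1)\beta t]^{-1/(p-1)}\quad\text{on }T=\{t:(p-1)\beta t<1\},
\end{equation}
with $\dot L(t)=\mu e^{\beta t}$ when $p=1$. It maps $T$ onto $(0,\infty)$. We write $\PT_p(\mu,\gamma)$ for the count law with FCGF $L$, if there is one, and $F(s)=\exp L(s-1)$ for its PGF.

\begin{theorem}\label{list}
The count law $\PT_p(\mu,\gamma)$ exists in exactly the following cases:
\begin{enumerate}
\item[(a)] $\gamma>0$ and $p\ge1$ (Poisson-Tweedie mixtures);
\item[(b)] $p=(n-2)/(n-1)$ for an integer $n\ge2$, and $0<\beta\le n-1$ (Hermite and Poisson-binomial laws);
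\item[(c)] $p=2$, $\gamma=-1/n$ for an integer $n\ge1$, and $\mu\le n$ (binomial laws).
\end{enumerate}
\end{theorem}

\begin{proof}
In cases (a) and (b), $\dot L(s-1)$ has non-negative Taylor coefficients at $s=0$, and hence so has $F$. In case (c), $F(s)=[1+\mu(s-1)/n]^n$.

Conversely, let $F$ be a PGF. By Pringsheim's theorem its series converges at $1+t$ for all positive $t\in T$. The mean $sF'(s)/F(s)$ of the exponentially tilted law is non-decreasing in $s$. This excludes $p\le1$ with $\gamma<0$, for then $(1+t)\dot L(t)\to0$ at the right end of $T$.

Outside case (a), we are left with $(p-1)\gamma<0$. Then $T$ is unbounded above, $F$ is entire, and
\[
F'(s)/F(s)=A(s-s_0)^{1/(1-p)},\qquad s_0=1+\frac1{(p-1)\beta}<1.
\]
The left side is meromorphic, with simple poles and positive integer residues. Hence $1/(1-p)$ is either a positive integer $n-1$, or it equals $-1$ and the residue $-1/\gamma$ is a positive integer $n$. Since $F'/F$ is finite and positive on $(0,\infty)$, we must have $s_0\le0$. This gives $\beta\le n-1$ and $\mu\le n$, respectively.
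\end{proof}

Let $1/q$ be the radius of convergence of $F$. Then
\begin{equation}\label{q}
q=\frac{(p-1)\beta}{1+(p-1)\beta}\ \text{ in case (a)},\qquad q=0\ \text{ in cases (b) and (c)}.
\end{equation}
If $q>0$, then $T=(-\infty,t_*)$ with $t_*=1/q-1$. If $q=0$, then $T\supseteq[0,\infty)$.

\begin{example}[COM-Poisson distribution]
JK (Sections 3.6 and 4.3) ask whether the remaining powers $p<1$ occur. They conclude that they do, by applying (\ref{JK}) to the overdispersed COM-Poisson law, which they take to be infinitely divisible. Geng and Xia (2022) showed that this law is infinitely divisible only in the Poisson and geometric cases. Theorem \ref{list} shows that the conclusion also fails for count laws, and hence for all limits of count laws. The discrete stable laws of index $1<\alpha<2$ in Aldridge (2025) and Townes (2025) are no exception, since their dispersion functions are powers of $\mu_0-\mu$ for a constant $\mu_0>0$.
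\end{example}

\section{Poisson-Tweedie convergence}\label{s4}

The results of this section require only that the normed laws exist, without which (\ref{JK}) has no meaning. We return to the question of existence in Section \ref{s5}.

\subsection{Domains of attraction}

The first step is the real-variable argument of Mora (1990). It does not need $Y_c$ to exist.

\begin{lemma}\label{real}
Suppose that $v_c(m)\to\gamma m^p$ locally uniformly on $(0,\infty)$ as $c\to\partial$, with $\gamma\ne0$, and let $T_0\subset T$ be compact. Then $x_c+b_cT_0\subset I_0$ for $c$ near $\partial$, and $L_c\to L$ and $\dot L_c\to\dot L$ uniformly on $T_0$. If $v_c(m)-\gamma m^p=O(\epsilon_c)$ locally uniformly, both errors are $O(\epsilon_c)$.
\end{lemma}

\begin{proof}
The function $\psi_c(m)=\int_\mu^m du/v_c(u)$ satisfies $x_c+b_c\psi_c(m)=(K')^{-1}(cm)$, so it is inverse to $\dot L_c$. It converges locally uniformly, at the stated rate, to $\psi(m)=\int_\mu^m du/(\gamma u^p)$. The latter is a diffeomorphism of $(0,\infty)$ onto $T$, with inverse $\dot L$. Inverting and integrating gives the result.
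\end{proof}

\begin{theorem}\label{main}
Fix $\mu>0$ and suppose that $Y_c$ exists for all $c$ near $\partial$. The following are equivalent.
\begin{enumerate}
\item[(i)] As $c\to\partial$, $Y_c$ converges in distribution to a law that is neither Poisson nor the point mass at zero.
\item[(ii)] $|v|$ is regularly varying at $\partial$ with some index $p$, and $\gamma_cv(c)/c^2$ tends to a finite limit $\gamma\ne0$.
\end{enumerate}
In that case $(p,\mu,\gamma)$ is listed in Theorem \ref{list}, the limit is $Y\sim\PT_p(\mu,\gamma)$, and
\begin{equation}\label{weighted}
\sum_{k\ge0}r^k\,|P(Y_c=k)-P(Y=k)|\to0\qquad\text{for every }0<r<1/q.
\end{equation}
These consequences of (ii) also hold along any sequence $c\to\partial$ on which $Y_c$ exists.
\end{theorem}

\begin{proof}
Assume (ii). Then $v_c(m)=v_c(1)v(cm)/v(c)\to\gamma m^p$ locally uniformly. Take $r>1$ with $r-1\in T$. By Lemmas \ref{adm} and \ref{real}, the PGFs $F_c$ converge to $F$ on $[1,r]$. They are therefore bounded on $|s|\le r$, and by Vitali's theorem they converge locally uniformly on $|s|<r$. The limit has non-negative coefficients and equals $1$ at $s=1$, so $F$ is a PGF and Theorem \ref{list} applies. Every $r\in(1,1/q)$ may be used here, and Cauchy's estimates give (\ref{weighted}). The limit has dispersion $\gamma\mu^p\ne0$, so (i) holds.

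Assume (i), and let $\Lambda$ be the FCGF of the limit. The PGFs converge locally uniformly in the open unit disc, so $L_c\to\Lambda$ locally uniformly on $(-1,0)$, together with all derivatives. For $1/2\le s\le1$ we have
\[
F_c'(1/2)\le F_c'(s)\le\mu,\qquad F_c(1/2)\le F_c(s)\le1,
\]
and the lower bounds have positive limits. Hence $K'(x_c+b_ct)=c\dot L_c(t)$ lies in $[c/A,cA]$ for $-1/2\le t\le0$. This is a compact subset of $\Psi_0$ when $c$ is near $\partial$. By continuity $x_c+b_ct$ stays in $I_0$, and (\ref{vc}) applies.

Since $\Lambda$ is analytic and not linear, $\ddot\Lambda\ne0$ on an open interval $J\subset(-1/2,0)$. For $t\in J$ and $m=\dot\Lambda(t)$ there are points $t_c\to t$ with $\dot L_c(t_c)=m$, so that $v_c(m)=\ddot L_c(t_c)\to\ddot\Lambda(t)\ne0$. Fixing $m_0\in\dot\Lambda(J)$, we find that $v(cm)/v(cm_0)$ has a positive finite limit for all $m$ in the interval $\dot\Lambda(J)$. Thus $|v|$ is regularly varying, and $v_c(1)=v_c(m_0)v(c)/v(cm_0)$ has a finite non-zero limit.
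\end{proof}

\subsection{Rates of convergence}

Let $\dtv$ denote total variation distance, and put
\[
\kappa=\frac2\pi\arccos q\in(0,1].
\]

\begin{theorem}\label{rate}
In the setting of Theorem \ref{main}, assume (ii), and suppose that $v_c(m)=\gamma m^p+O(\epsilon_c)$ locally uniformly on $(0,\infty)$, where $0<\epsilon_c\to0$. Then
\[
\dtv(Y_c,\PT_p(\mu,\gamma))=O(\epsilon_c^{\kappa'})\qquad\text{for every }\kappa'<\kappa.
\]
The same holds if $c$ is restricted to a sequence $c_n\to\partial$ with $c_{n+1}/c_n\to1$.
\end{theorem}

For instance, if $v(m)=c_0m^p[1+O(m^{-\delta})]$ at infinity, the error in (\ref{JK}) is at most $c^{-\kappa\delta+o(1)}$. The last sentence of the theorem covers the large-sample form, in which $\lambda_c$ runs through the integers.

\begin{proof}
We use the two-constants theorem (Ransford, 1995, Theorem 4.3.7). If $g$ is analytic with $|g|\le A$ on a bounded domain, and its boundary values are at most $A\epsilon$ in modulus on a set $E$, then $|g(s)|\le A\epsilon^{\omega(s)}$, where $\omega$ is the harmonic measure of $E$. We apply it to $g_c=F_c-F$, which is $O(\epsilon_c)$ on compact subsets of $1+T$ by Lemma \ref{real}. By Cauchy's estimates, it suffices to prove that $g_c=O(\epsilon_c^{\kappa'})$ on some circle $|s|=r>1$.

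Suppose that $q=0$. By (\ref{weighted}), $g_c$ is eventually bounded on each disc $|s|\le\rho$. The harmonic measure of the slit in $\{|s|<\rho\}\setminus[1,2]$ tends to $1$ uniformly on $|s|\le2$ as $\rho\to\infty$. This proves the assertion with $\kappa=1$.

Suppose that $q>0$. We claim that $F_c$ continues analytically, and is bounded as $c\to\partial$, on every closed disc $\Delta$ with real centre that contains the unit disc and lies in $\Re s<1/q$. Fix $\tau\in(0,1)$ and take $c'$ in the range of $c$ with $c'/c\to\tau$. By (ii),
\[
b_c/b_{c'}\to\tau^{p-1},\qquad\lambda_c/\lambda_{c'}\to\tau^{2-p}.
\]
Moreover $x_{c'}=x_c+b_ct_c$, where $t_c=\psi_c(\mu c'/c)\to\psi(\tau\mu)=t_*(1-\tau^{1-p})$. The definition of $L_c$ gives
\begin{equation}\label{selfsim}
L_c(t)=L_c(t_c)+\frac{\lambda_c}{\lambda_{c'}}\,L_{c'}\!\left(\frac{b_c}{b_{c'}}(t-t_c)\right).
\end{equation}
In the variable $s=1+t$, the argument of $L_{c'}$ converges to the contraction $s\mapsto1/q+\tau^{p-1}(s-1/q)$. For small $\tau$ this maps $\Delta$ into $|s|<1/q$. There $F_{c'}\to F$ locally uniformly and $F$ has no zeros, so $L_{c'}$ is eventually analytic and bounded on compact subdiscs. Thus (\ref{selfsim}) proves the claim.

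Let $[s_1,s_2]$ be the real diameter of $\Delta$. In either half of $\Delta$, the harmonic measure of this diameter at $s$ is $2\vartheta/\pi-1$, where $\vartheta$ is the angle it subtends at $s$. As $s_1\to-\infty$ and $s_2\uparrow1/q$, this tends to
\[
1-\frac2\pi\,|\arg(1/q-s)|,
\]
uniformly on $|s|\le r$ for any $r<1/q$. On that disc $|\arg(1/q-s)|\le\arcsin(qr)$. Choosing first $r>1$ close to $1$, and then $\Delta$ large, makes the harmonic measure at least $\kappa'$ on $|s|=r$.
\end{proof}

\subsection{Optimality of the exponent}

The loss from $\epsilon_c$ to $\epsilon_c^\kappa$ cannot be avoided, even under both side conditions of JK. A single model attains it at both endpoints and for all parameter values.

\begin{theorem}\label{sharp}
Let $p>1$ and $\delta>0$. There is an infinitely divisible and infinitely dilatable model with $\Psi_0=(0,\infty)$ and
\[
v(m)=m^p\left[1+O\big(\min(m,1/m)^\delta\big)\right]
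\]
such that, for all $\mu,\gamma>0$, with $\gamma_c=\gamma c^{2-p}$ and $\epsilon_c=\min(c,1/c)^\delta$,
\[
\dtv(Y_c,\PT_p(\mu,\gamma))=\epsilon_c^{\kappa+o(1)}\qquad\text{as }c\downarrow0\text{ and as }c\to\infty.
\]
\end{theorem}

\begin{proof}
Put $\nu=1/(p-1)$ and $\eta=\nu\delta$, and define for $\Re w>0$
\[
h(w)=w^{-\nu}\,\frac{w^\eta}{(1+w)^{2\eta}}\,\frac{\cos(\eta\pi^{-1}\log^2w)}{\pi^2+\log^2w}.
\]
Write $w=\rho e^{i\phi}$ and $\rho_*=\min(\rho,1/\rho)$. The two denominators have moduli $\asymp\max(1,\rho)^{2\eta}$ and $\asymp1+\log^2\rho$. The argument of the cosine has imaginary part $\pm(2\eta\phi/\pi)\log\rho_*$. Hence
\begin{equation}\label{hup}
|h(w)|+|wh'(w)|\le A\rho^{-\nu}\rho_*^{\eta(1-2|\phi|/\pi)},
\end{equation}
and, for $\phi$ bounded away from zero,
\begin{equation}\label{hlow}
|h(w)|\asymp\rho^{-\nu}\rho_*^{\eta(1-2|\phi|/\pi)}/\log^2\rho\qquad\text{as }\rho_*\to0.
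\end{equation}

In particular $|h'(w)|\le A|w|^{-\nu-1}$ throughout the half-plane. So $h'$ is the Laplace transform of the real function
\[
g(u)=\frac1{2\pi i}\int_{\Re w=1/u}e^{uw}h'(w)\,dw,\qquad\text{and}\qquad|g(u)|\le Au^\nu.
\]
Let $k(w)=(\nu/w)^\nu+\theta h(w)$. For small $\theta>0$, $-k'$ is the Laplace transform of a positive function, and $k(\infty)=0$. Define $K$ by $K'(x)=k(2-x)$ and $K(1)=0$. All derivatives of $K$ are positive on $(-\infty,2)$, so $e^K$ is a PGF with $R=2$, and every $(\lambda,y)$ with $\lambda>0$ and $y<2$ is admissible. The estimate for $v$ follows from (\ref{hup}) with $\phi=0$, because $\nu p=\nu+1$. Theorem \ref{rate} gives the upper bound on $\dtv$.

For the lower bound, (\ref{hup}) gives $2-x_c=b_ct_*[1+O(\epsilon_c)]$, where $b_c=\gamma c^{-1/\nu}$. Thus, for fixed $|s|<1$,
\[
\dot L_c(s-1)-\dot L(s-1)=\theta c^{-1}h\big(b_c[1/q-s+O(\epsilon_c)]\big)+O(\epsilon_c).
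\]
Fix $0<r<1$, and choose $s$ with $|s|=r$ and $\arg(1/q-s)=\arcsin(qr)$. By (\ref{hlow}), the right side has modulus $\epsilon_c^{(2/\pi)\arccos(qr)+o(1)}$. On the other hand, $|F_c-F|\le2\dtv$ on the unit disc and $F(s)\ne0$. By Cauchy's estimate the left side, which is $F_c'/F_c-F'/F$, is $O(\dtv)$. Letting $r\uparrow1$ completes the proof.
\end{proof}

\begin{example}[Geometric limit]
For $p=2$ and $\mu=\gamma=1$, the limit is geometric with mean $1$. Here $q=1/2$, so a remainder $O(c^{-\delta})$ guarantees the rate $c^{-2\delta/3+o(1)}$, and no better power of $c$.
\end{example}

\section{Divisibility and dilatability}\label{s5}

We now ask when the normed laws exist. Throughout this section $v$ is positive and regularly varying at $\partial$ with index $p$. A \emph{norming} is a choice of $\mu>0$ and $\gamma_c$ with $\gamma_cv(c)/c^2\to\gamma\in(0,\infty)$. For any norming, $\lambda_c$ is regularly varying with index $p-2$. If $-1\in T$, which is always so for $p\ge1$, then Lemma \ref{real} gives
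\begin{equation}\label{yc}
y_c\in I_0\qquad\text{and}\qquad K'(y_c)\asymp c\qquad\text{for $c$ near }\partial.
\end{equation}

\subsection{Large means}

Let $\partial=\infty$. The right endpoint of $I_0$ is then $R$, and (\ref{yc}) implies $y_c\to R$. For $p<2$, JK assume infinite divisibility. We compare this with the much weaker condition
\begin{equation}\tag{Z}
G\text{ has no zeros in }D(y_0)\text{ for some }0\le y_0<R.
\end{equation}
When $R<\infty$, this concerns only an arbitrarily small disc touching the singularity.

\begin{theorem}\label{exist}
\begin{enumerate}
\item[(a)] If $p\ge1$ and the $\lambda_c$ are integers, then $Y_c$ exists for all large $c$. For $p>2$, any norming can be rounded to this form.
\item[(b)] Let $p<1$. If $Y_c$ exists for arbitrarily large $c$, then $K$ is a polynomial. Conversely, if $K$ is a polynomial of degree $n$, then $p=(n-2)/(n-1)$, and $Y_c$ exists for all large $c$ whenever $\beta<n-1$.
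\item[(c)] Let $1\le p<2$. If $Y_c$ exists for all large $c$, for some norming with continuous $\gamma_c$, then (Z) holds.
\item[(d)] Let $1\le p<3/2$. If (Z) holds, then for every norming $Y_c$ exists for all large $c$.
\item[(e)] For each $p\in[3/2,2)$ there is a model satisfying (Z) such that, for every norming with continuous $\gamma_c$, the law $Y_c$ fails to exist for arbitrarily large $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma \ref{adm}(b), since $y_c>0$ for large $c$.

In (b), the relation $dx=dm/v(m)$, where $m=K'(x)$, shows that $R=\infty$ and that $K'$ grows at most like a power of $x$. Since $\lambda_c\to0$, Lemma \ref{adm}(b,c) shows that $G$ has no zeros. Thus $K$ is entire, and $\Re K(z)\le K(|z|)$. By the Borel-Carathéodory inequality it is a polynomial. Conversely, a polynomial $K$ has positive leading coefficient, so its derivatives are non-negative at all large $y$, and $(\lambda,y)$ is then admissible for every $\lambda$. The condition $\beta<n-1$ means that $-1\in T$, so $y_c\to\infty$.

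In (c), $\lambda_c$ is continuous and tends to zero, so it is irrational for arbitrarily large $c$. For such $c$, Lemma \ref{adm}(c) excludes zeros from $D(y_c)$.

Parts (d) and (e) are proved in Appendices A and B.
\end{proof}

Together with Theorem \ref{main}, this describes the domains of attraction at infinity for $p<3/2$, and for $p>2$, with no divisibility assumption. The threshold $3/2$ is the index of the Pólya-Aeppli distribution.

\begin{example}
Let $X$ be the sum of a Poisson-Tweedie variable and an independent Bernoulli variable with mean $2/3$. Then $G(-1/2)=0$, so $X$ is not infinitely divisible. For $1<p<3/2$ we have $R<\infty$ and (Z) holds, so (\ref{JK}) is valid as $c\to\infty$. For $p=1$ we have $R=\infty$, and the same zero prevents the normed laws from existing for large $c$.
\end{example}

\subsection{Small means}

Let $\partial=0$. Here the side conditions of JK exclude some cases of convergence, and are necessary in others.

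\begin{proposition}
\begin{enumerate}
\item[(a)] Suppose that $P(X=0)>0$ and that the smallest positive value of $X$ is $n\ge2$. Then $X$ is not infinitely dilatable. Nevertheless, on a small interval $I_0=(0,\epsilon)$ we have $p=(n-2)/(n-1)$, and $Y_c$ exists for all small $c$ whenever $\beta<n-1$ and the $\lambda_c$ are integers.
\item[(b)] If $p>2$, then $Y_c$ exists for all small $c$ if and only if $X$ is a Poisson mixture with an infinitely divisible mixing law.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $K(x)=K(0)+Ax^n+\cdots$, which gives $p$. Since $G'$ is negative or $G''$ is negative just to the left of zero, no pair $(1,y)$ with $y<0$ is admissible. Existence follows from (\ref{yc}) and Lemma \ref{adm}(b).

(b) Since $\int_0dm/v(m)=\infty$, we have $y_c\to-\infty$, and also $\lambda_c\to0$. Given $\lambda>0$, choose integers $k_c$ with $k_c\lambda_c\to\lambda$. If the $Y_c$ exist, Lemma \ref{adm}(b) shows in the limit that all derivatives of $e^{\lambda K}$ are non-negative on $(-\infty,R)$. By Bernstein's theorem, $u\mapsto G(1-u)^\lambda$ is a Laplace transform for every $\lambda>0$, as required. Conversely, for such a mixture every $(\lambda,y)$ with $y<R$ is admissible.
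\end{proof}

\section{Discussion}\label{s6}

For count laws, we have identified all non-Poisson limits of the normed family, the exact condition for convergence, and the best exponent in the rate for Poisson-Tweedie limits with $p>1$. That exponent depends on the mean and dispersion of the limit. It is close to $1$ when the limit is nearly Poisson, and close to $0$ when its tail decays slowly.

Two matters remain unsettled. We have not identified the factor $\epsilon_c^{o(1)}$ in Theorems \ref{rate} and \ref{sharp}. Nor do we have a general criterion, simpler than admissibility, for the existence of the normed laws when $3/2\le p\le2$ at infinity or $1\le p\le2$ at zero. Theorem \ref{exist}(e) shows that for $3/2\le p<2$ such a criterion must involve more than the zeros of $G$. The results of Section \ref{s4} apply in these ranges whenever the laws exist.

\appendix
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
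\section*{Appendix A: Proof of Theorem \ref{exist}(d)}

We need a uniform version of the saddle-point estimate of Hayman (1956).

\begin{lemma}\label{saddle}
For each $B\ge1$ there are $\eta\in(0,1)$ and $M_0$ with the following property. Let $y$ be real, and let $f$ be analytic near the disc $|z-y|\le r$ and real on the real axis. Put $x=y+r$, assume $f'(x),f''(x)>0$, and define
\[
\sigma=f'(x)/f''(x),\qquad M=\sigma f'(x),\qquad N=r/\sigma,\qquad n=MN=rf'(x).
\]
Suppose that $n$ is an integer, $M\ge M_0$, $N\ge1$, and that on the circle $|z-y|=r$
\begin{align}
|f'''(z)|&\le BM/\sigma^3&&\text{if }|z-x|\le\sigma/B,\label{major}\\
\Re f(z)&\le f(x)-2\log n&&\text{if }|z-x|\ge\eta\sigma.\label{minor}
\end{align}
Then the $n$th Taylor coefficient of $e^f$ at $y$ is positive.
\end{lemma}

\begin{proof}
The coefficient is a positive multiple of $\int_{-\pi}^\pi e^{g(\phi)}d\phi$, where $g(\phi)=f(y+re^{i\phi})-f(x)-in\phi$. We have $g(0)=g'(0)=0$ and $g''(0)=-V$, with $V=MN(1+N)$.

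Take $\eta=1/(18+2B)$ and $\phi_0=2\eta/N$. For $|\phi|\le\phi_0$, integrating (\ref{major}) along the arc gives $|f''|\le2M/\sigma^2$ and $|f'|\le3M/\sigma$. Hence $|g'''|\le(9+B)NV$, and
\[
|g(\phi)+V\phi^2/2|\le(9+B)NV|\phi|^3/6\le V\phi^2/6.
\]
Substitute $\phi=u/\sqrt V$ and note that $V\ge MN^2$. Dominated convergence shows that $\sqrt V\int_{-\phi_0}^{\phi_0}e^g\,d\phi\to\sqrt{2\pi}$ as $M\to\infty$, uniformly in $N\ge1$ and $f$. On the rest of the circle $|z-x|\ge\eta\sigma$. By (\ref{minor}), that part contributes at most $2\pi n^{-2}\sqrt V\le2\pi\sqrt2/n$ on the same scale.
\end{proof}

Assume (Z) and $1\le p<3/2$, so that $K$ is analytic in $D(y_0)$. For $x$ near $R$, write $m=K'(x)$ and $\sigma=\sigma(x)=m/v(m)$. The function
\[
K_x(t)=[K(x+\sigma t)-K(x)]/(\sigma m)
\]
is $L_c$ for $c=m$, $\mu=1$ and $\gamma_c=m^2/v(m)$. By Lemma \ref{real}, it converges on $[-1,1]$, with its derivative, to the function $L$ with $\mu=\gamma=1$. Moreover $x\pm\sigma$ lie in $I_0$ and tend to $R$, so the disc $|z-x|\le\sigma$ eventually lies in $D(y_0)$. Since $\Re K_x(t)\le K_x(|t|)$, the Borel-Carathéodory inequality and Vitali's theorem give $K_x\to L$ locally uniformly in $|t|<1$. All derivatives of $L$ at $0$ are positive, and $\dot L(-1)\ge1/e$. Hence, for $x$ near $R$:
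\begin{enumerate}
\item $|K'''(z)|\le Bm/\sigma^2$ for $|z-x|\le\sigma/2$, with a constant $B\ge2$;
\item $\sigma<x$, and $K'\ge m/3$ on $[x-\sigma,x]$;
\item any prescribed finite number of the derivatives $K'(x),K''(x),\ldots$ are positive.
\end{enumerate}

Let $f=\lambda_cK$ and $y=y_c$. By property 3, for any fixed $n_0$ the first $n_0$ Taylor coefficients of $e^f$ at $y$ are positive when $c$ is large. It remains to treat $n\ge n_0$, with $n_0$ independent of large $c$.

The function $(x-y)f'(x)$ increases from $0$ to $\infty$ on $(y,R)$. Choose $x$ so that it equals $n$, and put $r=x-y$, $m_0=K'(y)$ and $u=m/m_0>1$. By (\ref{yc}), $\lambda_c\asymp v(m_0)/m_0^2$. Since $r=\int_{m_0}^mdm'/v(m')$, the quantities in Lemma \ref{saddle} satisfy
\[
M\asymp\frac{u^2v(m_0)}{v(m_0u)},\qquad
N=\int_{1/u}^1\frac{v(m)}{v(m\xi)}\,d\xi,\qquad
\frac r{\sigma(y)}=\int_1^u\frac{v(m_0)}{v(m_0\xi)}\,d\xi.
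\]
Fix $0<\epsilon<(3-2p)/3$. By (\ref{potter}) and $\sigma(y)<y$, uniformly for large $c$,
\[
A^{-1}u^{2-p-\epsilon}\le M\le Au^{2-p+\epsilon},\qquad N\le Au^{p-1+\epsilon},\qquad x/y\le Au^\epsilon.
\]
Thus $n=MN\le Au^{1+2\epsilon}$, so $u$ and $M$ are large when $n$ is large. Also $N\ge1$ for $u\ge3$ and large $c$, because $\int_{1/3}^1\xi^{-p}d\xi>1$. Property 1 gives (\ref{major}).

On the circle $|z-y|=r$ we have $|z|^2=x^2-(y/r)|z-x|^2$. If $|z-x|\ge\eta\sigma$, it follows that $|z|\le x-\sigma t_1$, where $t_1=\eta^2y/(2xN)\le1$. Using $|G(z)|\le G(|z|)$ and property 2, we obtain
\[
f(x)-\Re f(z)\ge Mt_1/3\ge A^{-1}u^{3-2p-3\epsilon}.
\]
This exceeds $2\log n$ when $n$ is large, which is (\ref{minor}). Hence all coefficients are positive. As $e^f$ is analytic in $D(y_c)$, the pair $(\lambda_c,y_c)$ is admissible.\qed

\setcounter{section}{2}\setcounter{theorem}{0}\setcounter{equation}{0}
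\section*{Appendix B: Proof of Theorem \ref{exist}(e)}

The idea is to give $|G|$ secondary peaks that are negligible for $G$ itself, but too high for its small powers. We first build one such peak.

\begin{lemma}\label{block}
Let $0<a<1$, $\tau>0$ and $0<\epsilon\le a/4$. There is a real rational function $h$, with poles in $\Re\zeta<0$ and $h(\zeta)=O(\zeta^{-2})$ at infinity, such that $k(\zeta)=\zeta^{-a}+h(\zeta)$ has the following properties.
\begin{enumerate}
\item[(i)] $|h^{(l)}(\zeta)|\le\epsilon|\zeta|^{-a-l}$ for $|\arg\zeta|\le\pi/4$ and $0\le l\le3$.
\item[(ii)] For each $\eta>0$ there is $d>0$ such that $\Re k(\zeta)\le k(\xi)-d\xi^{-a}$ whenever $\Re\zeta\ge\xi>0$ and $|\zeta-\xi|\ge\eta\xi$.
\item[(iii)] For some $S>0$, the function $\exp[\tau S^ak(S(1-s))]$ has a negative Taylor coefficient at $s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $W$, let $h_W(\zeta)=(\zeta+1-iW)^{-2}+(\zeta+1+iW)^{-2}$. In the sector $|\arg\zeta|\le\pi/4$,
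\begin{equation}\label{hW}
|h_W^{(l)}(\zeta)|\le A(|\zeta|+W)^{-2-l}\le AW^{a-2}|\zeta|^{-a-l}\qquad(0\le l\le3).
\end{equation}
For $\zeta=\xi+i\omega$ with $\xi,\omega>0$, consider
\[
Q(\zeta)=\frac{\Re h_W(\zeta)-h_W(\xi)}{\xi^{-a}-\Re\zeta^{-a}}.
\]
The denominator is at least $A^{-1}\xi^{-a}\min(1,\omega^2/\xi^2)$. For $\omega\le\xi$, Taylor's formula and (\ref{hW}) give $|Q|\le AW^{a-2}$. For $\omega\ge\xi$ we have $|Q|\le A\xi^a(1+\xi)^{-2}$, and $\limsup_{\omega\to\infty}|Q|\le AW^{a-2}$ locally uniformly in $\xi$. However, $Q(1+iW)\to1/4$ as $W\to\infty$. So for large $W$, the function $Q$ attains a maximum $Q_0\ge1/5$ at some point $\xi_0+i\omega_0$.

Put $k_0=\zeta^{-a}+h_W/Q_0$. Then $\Re k_0(\zeta)\le k_0(\Re\zeta)$, with equality at $\xi_0+i\omega_0$. By (\ref{hW}), property (i) holds for $k_0$ when $W$ is large, so $k_0$ is positive and decreasing on $(0,\infty)$. Since $k_0$ vanishes at infinity, $\Re k_0(\xi_0+ij\omega_0)<k_0(\xi_0)$ for some integer $j$.

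Suppose that $H(s)=\exp[\tau S^ak_0(S(1-s))]$ has non-negative coefficients. With $r=1-\xi_0/S$, the function $\varphi(\theta)=H(re^{-i\theta})/H(r)$ is then a characteristic function, and so
\[
1-|\varphi(j\theta)|^2\le j^2\big(1-|\varphi(\theta)|^2\big).
\]
But $S(1-re^{-i\omega/S})=\xi_0+i\omega+O(1/S)$. As $S\to\infty$ we get $\log|\varphi(\omega_0/S)|=O(S^{a-1})\to0$, whereas $|\varphi(j\omega_0/S)|\to0$. This is a contradiction, so $k_0$ satisfies (iii) for large $S$.

Finally take $k=\vartheta k_0+(1-\vartheta)\zeta^{-a}$, with $\vartheta<1$ so close to $1$ that (iii) persists. In (ii) we have $\Re k_0(\zeta)\le k_0(\xi)$ and $|\zeta|^2\ge(1+\eta^2)\xi^2$, so $d=(1-\vartheta)[1-(1+\eta^2)^{-a/2}]$ will do.
\end{proof}

Let $a=(2-p)/(p-1)\in(0,1]$, and choose $a/2=a_0<a_1<\cdots$ tending to $a$. For $j\ge1$, let $k_j$ and $S_j$ be given by Lemma \ref{block} with exponent $a_j$, $\tau=j$ and $\epsilon=a/(8j)$. On the unit disc define $K_0(z)=(1-z)^{-a_0}$ and
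\[
K_j(z)=K_{j-1}(z)+\Lambda_jw_j^{-a_j}k_j\big((1-z)/w_j\big).
\]
At each stage we choose first $\Lambda_j>0$ and then $w_j>0$ sufficiently small. As $w_j\to0$, the new term tends locally uniformly to $\Lambda_j(1-z)^{-a_j}$.

\emph{Positivity at the origin.} Suppose that $e^{K_{j-1}}$ has positive Taylor coefficients at $0$, as is the case for $j=1$. Apply Lemma \ref{saddle} to $f=K_j$, with $y=0$ and $x=1-\xi$. By (i), for small $\xi$ and uniformly in $w_j$,
\[
\sigma\asymp\xi,\qquad M\asymp\xi^{-a_j},\qquad n\asymp\xi^{-a_j-1},
\]
and (\ref{major}) holds with a fixed $B$. On $|z|=x$ we have $\Re K_{j-1}(z)\le K_{j-1}(x)$ and $\Re(1-z)\ge\xi$. So (ii) gives $f(x)-\Re f(z)\ge A^{-1}\xi^{-a_j}$ when $|z-x|\ge\eta\sigma$, which implies (\ref{minor}). Thus all coefficients of $e^{K_j}$ beyond some index, independent of $w_j$, are positive. The remaining ones are positive for small $w_j$, by continuity.

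\emph{Negativity for small powers.} Put $z_j=1-S_jw_j$ and $\ell_j=j(S_jw_j)^{a_j}/\Lambda_j$. Since $K_{j-1}(z)=O(|1-z|^{-a_{j-1}})$, we have, uniformly for $|s|\le1/2$,
\[
\ell_jK_j(z_j+S_jw_js)=jS_j^{a_j}k_j(S_j(1-s))+O\big(w_j^{a_j-a_{j-1}}\big).
\]
For small $w_j$, therefore, $e^{\ell_jK_j}$ has a negative Taylor coefficient at $z_j$, while $\ell_jK_j(z_j)>j/2$, $\ell_j<1/j$ and $z_j>1-1/j$.

We take the later terms so small on compact sets that $K_j$ converges locally uniformly to a function $K$, and that these strict inequalities hold with $K$ in place of $K_j$. Then $e^K$ has non-negative coefficients at $0$ and no zeros in the unit disc. Replacing $K(z)$ by $K(z/2)-K(1/2)$ produces a PGF satisfying (Z). This change of scale affects nothing below, so we keep the present notation.

\emph{Regular variation.} Let $U(\xi)=\sum_{j\ge0}\Lambda_j\xi^{-a_j}$, with $\Lambda_0=1$. Each single term of this sum is negligible as $\xi\downarrow0$, so (i) gives
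\[
K^{(l)}(1-\xi)\sim a(a+1)\cdots(a+l-1)\,\xi^{-l}U(\xi)\qquad(0\le l\le3),
\]
the product being $1$ for $l=0$. Hence
\[
\frac{mv'(m)}{v(m)}=\frac{K'K'''}{(K'')^2}\to\frac{a+2}{a+1}=p,
\]
so $v$ is regularly varying with index $p$. Also $KK''/(K')^2$ is bounded near $1$.

\emph{Non-existence.} Take any norming with continuous $\gamma_c$. There are $c_j\to\infty$ with $\lambda_{c_j}=\ell_j$ for large $j$. By (\ref{yc}), $\lambda_c\asymp K''(y_c)/K'(y_c)^2$, so $\lambda_cK(y_c)$ is bounded. As $\ell_jK(z_j)\to\infty$ and $K$ is increasing, $y_{c_j}<z_j$ for large $j$. The pair $(\ell_j,z_j)$ is not admissible, so by Lemma \ref{adm}(b) neither is $(\lambda_{c_j},y_{c_j})$. Thus $Y_{c_j}$ does not exist.\qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Aldridge, M. 2025. Discrete broadly stable distributions. arXiv:2509.12070.
\item Bingham, N.~H., Goldie, C.~M., \& Teugels, J.~L. 1987. \emph{Regular Variation}. Cambridge University Press.
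\item Geng, X., \& Xia, A. 2022. When is the Conway-Maxwell-Poisson distribution infinitely divisible? \emph{Statist. Probab. Lett.}, \textbf{181}. arXiv:2011.04852.
\item Grabchak, M. 2018. Domains of attraction for positive and discrete tempered stable distributions. \emph{J. Appl. Probab.}, \textbf{55}, 30--42.
\item Hayman, W.~K. 1956. A generalisation of Stirling's formula. \emph{J. Reine Angew. Math.}, \textbf{196}, 67--95.
\item Jørgensen, B., \& Kokonendji, C.~C. 2016. Discrete dispersion models and their Tweedie asymptotics. \emph{AStA Adv. Stat. Anal.}, \textbf{100}, 43--78. arXiv:1409.7482.
\item Jørgensen, B., \& Martínez, J.~R. 1997. Tauber theory for infinitely divisible variance functions. \emph{Bernoulli}, \textbf{3}, 213--224.
\item Jørgensen, B., Martínez, J.~R., \& Tsao, M. 1994. Asymptotic behaviour of the variance function. \emph{Scand. J. Statist.}, \textbf{21}, 223--243.
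\item Jørgensen, B., Martínez, J.~R., \& Vinogradov, V. 2009. Domains of attraction to Tweedie distributions. \emph{Lith. Math. J.}, \textbf{49}, 399--425.
\item Michelen, M., \& Sahasrabudhe, J. 2019. Central limit theorems and the geometry of polynomials. arXiv:1908.09020.
\item Mora, M. 1990. La convergence des fonctions variance des familles exponentielles naturelles. \emph{Ann. Fac. Sci. Toulouse (5)}, \textbf{11}, 105--120.
\item Polyanskiy, Y., Suresh, A.~T., \& Wu, Y. 2017. Sample complexity of population recovery. \emph{Proceedings of the Conference on Learning Theory}, PMLR \textbf{65}.
\item Ransford, T. 1995. \emph{Potential Theory in the Complex Plane}. Cambridge University Press.
\item Steutel, F.~W., \& van Harn, K. 1979. Discrete analogues of self-decomposability and stability. \emph{Ann. Probab.}, \textbf{7}, 893--899.
\item Townes, F.~W. 2025. Broadly discrete stable distributions. arXiv:2509.05497.
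\item Tweedie, M.~C.~K. 1984. An index which distinguishes between some important exponential families. In \emph{Statistics: Applications and New Directions}, 579--604. Calcutta: Indian Statistical Institute.
\end{list}

\end{document}
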